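# LINE SOLITONS OF THE ZAKHAROV EQUATION IN 2+1 DIMENSIONS: CAUCHY PROBLEM, INSTABILITY AND DECAY INTO DROMIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bliev, Nugmanova, Syzdykova and Myrzakulov used a bilinear form of the Zakharov equation to obtain its line soliton. We determine what happens to this soliton, and to $N$-line solitons, under smooth compactly supported perturbations of any size. The Cauchy problem has a unique global solution, whose tau function is a Fredholm determinant. For generic perturbations this solution is at infinite $L^2$ distance from every multi-line soliton at every time $t\ne0$. If both dispersion coefficients are nonzero and the soliton velocities are distinct, it splits into exactly $N^2$ dromions, with error $O(t^{-1/2})$. The dromions form although the boundary values of the mean flow are zero.

## 1 Introduction

Soliton equations in 2+1 dimensions have coherent structures of different shapes. Line solitons extend to infinity, while dromions decay exponentially in all directions. We show that the former decay into the latter for the Zakharov equation (ZE) [1, 2] with real characteristics,

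$$iq_t+Aq_{xx}+Bq_{yy}+vq=0,\tag{1a}$$

$$v=2(Am_{xx}+Bm_{yy}),\qquad m=\iint_{Q_{xy}}|q|^2,\qquad Q_{xy}=(-\infty,x]\times(-\infty,y].\tag{1b}$$

Here $A,B$ are real and not both zero. Equation (1) is equation (59) of [1] with $A=1+b$, $B=-b$, $p=-\bar q$ and zero boundary values of the mean flow. It is also the Fokas equation [3], that is, (61) of [1] with $\lambda=-1$ and $v_1=v_2=0$. Up to scaling, it is the Davey–Stewartson equation DSI for $AB>0$, DSIII for $AB<0$, and the M-VIII$_q$ equation for $AB=0$. With $\tau=e^m$, its bilinear form is

$$(iD_t+AD_x^2+BD_y^2)(q\tau\circ\tau)=0,\qquad D_xD_y(\tau\circ\tau)=2|q\tau|^2.\tag{2}$$

The one-soliton solution (1-SS) was obtained in [1] from the bilinear form. Grammian formulas give many more exact solutions [4], including the dromions of [5].

For decaying data, inverse scattering reduces the Cauchy problem to a linear Schrödinger equation [6–9]. In that theory dromions are sustained by nonzero boundary values of the mean flow [8, 10], and small solutions with zero boundary values disperse [11].

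Less is known near line solitons. Their linear transverse instability goes back to [12]; see [13] for recent results on periodic waves. The closest nonlinear study is Pelinovsky's [14]. It uses special exact solutions to describe the decay of dark solitons, and a change in the drift velocity of one-dimensional waveguides under nonlocalized perturbations. For KP-II, localized perturbations of a line soliton are understood and the soliton is stable [15]. We know of no corresponding long-time theorem for (1).

Our main result is the following. Admissible solutions, $N$-line solitons and their velocities $\xi_j,\eta_k$ are defined in section 2.

**Main Theorem.** *Let $q^0$ be an $N$-line soliton of (1).*

*(i) For every $r\in C_0^\infty(\mathbb R^2)$ there is exactly one admissible solution with $q(0)=q^0(0)+r$. It is smooth and global.*

*Fix any closed rectangle with nonempty interior. For $r$ in an open dense subset of the smooth functions supported in it, the following also hold.*

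*(ii) For every $t\neq0$ and every multi-line soliton $\tilde q$, we have $q(t)-\tilde q\notin L^2(\mathbb R^2)$.*

*(iii) Suppose that $AB\ne0$, the $\xi_j$ are distinct and the $\eta_k$ are distinct. Then there are $N^2$ nonzero dromions $q_{jk}$, with velocities $(\xi_j,\eta_k)$, such that for every $\Lambda>0$*

$$\sup_{|x|,|y|\le\Lambda t}\Big|q-\sum_{j,k=1}^Nq_{jk}\Big|=O(t^{-1/2}),\qquad t\to+\infty.\tag{3}$$

The symmetry $q(t)\mapsto\bar q(-t)$ gives the corresponding statement for $t\to-\infty$.

Section 2 fixes the notation. In section 3 we solve the bilinear equations in a class that allows growth at infinity. Sections 4 and 5 treat the Cauchy problem and the instability. Section 6 gives the long-time asymptotics, and section 7 proves genericity. Section 8 contains final remarks.

## 2 Some basic facts on the ZE

The transform in sections 2 and 3 is a form of the inverse scattering transform of [6–8]. We use the Krein–Bellman identities for resolvent kernels, in the spirit of Pöppe's determinant method [16]. We give proofs because our potentials do not decay.

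### 2.1 The Marchenko kernel

Let $\mathcal S_-$ be the Fréchet space of smooth functions on $\mathbb R^2$ for which all the seminorms

$$\|q\|_{p,X}=\max_{|\nu|\le p}\ \sup_{x,y\le X}\ \langle x\rangle^p\langle y\rangle^p|\partial^\nu q|$$

are finite. A *solution* of (1) is a $C^1$ curve in $\mathcal S_-$ that satisfies (1). It is *admissible* if $m\le C(1+|x|+|y|)$ locally uniformly in $t$. This is the growth of mass produced by finitely many line solitons.

Let $\Omega=\mathbb R\sqcup\mathbb R$. The letters $x,x',s$ denote points of the first copy, and $y,y',y_0$ points of the second. For $F\in\mathcal S_-$ define a kernel on $\Omega$ by

$$\mathcal F(x',y')=F(x',y'),\qquad \mathcal F(y',x')=-\overline{F(x',y')},$$

with $\mathcal F=0$ when both arguments lie in the same copy.

Put $\Omega_{xy}=(-\infty,x]\sqcup(-\infty,y]$. The operator $\mathcal F$ on $L^2(\Omega_{xy})$ is Hilbert–Schmidt and skew-adjoint, so $\|(1+\mathcal F)^{-1}\|\le1$. For all $\alpha,\beta\in\Omega$ set

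$$\Gamma^{xy}(\alpha,\beta)=\mathcal F(\alpha,\beta)-\int_{\Omega_{xy}}\mathcal F(\alpha,\cdot)\,(1+\mathcal F)^{-1}\mathcal F(\cdot,\beta).$$

We usually omit the superscript. With products taken over $\Omega_{xy}$,

$$\Gamma=\mathcal F(1-\Gamma)=(1-\Gamma)\mathcal F.\tag{4}$$

The diagonal blocks of $\Gamma$ are Hermitian, and $\Gamma(y',x')=-\overline{\Gamma(x',y')}$. Define

$$q(x,y)=(\mathcal IF)(x,y)=\Gamma^{xy}(x,y).$$

After translating $\Omega_{xy}$ to $\Omega_{00}$, all derivatives in $x,y$ fall on $F$. Together with the resolvent bound, this shows that $\mathcal I$ is a continuously differentiable map of $\mathcal S_-$ into itself. Differentials are understood over $\mathbb R$.

Differentiating (4) gives

$$\partial_x\Gamma(\alpha,\beta)=-\Gamma(\alpha,x)\Gamma(x,\beta),\qquad \partial_y\Gamma(\alpha,\beta)=-\Gamma(\alpha,y)\Gamma(y,\beta).\tag{5}$$

Thus $h=\Gamma(x,x)$ satisfies $h_y=|q|^2$, and so $h=m_x$. Let $F_Q$ be the integral operator whose kernel is $F$ restricted to $Q_{xy}$. Jacobi's formula gives $\partial_x\log\det(1+F_Q^*F_Q)=h$. Hence

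$$\tau=e^m=\det(1+F_Q^*F_Q)\ \ge\ 1+\|F\|^2_{L^2(Q_{xy})}.\tag{6}$$

### 2.2 Line solitons and dromions

Take distinct numbers $a_1,\dots,a_N$ and distinct numbers $b_1,\dots,b_N$, all with positive real part. Let $\phi,\chi$ be the rows with entries

$$\phi_j=e^{a_jx+iAa_j^2t},\qquad \chi_k=e^{b_ky+iBb_k^2t}.$$

Their moduli travel with velocities $\xi_j=2A\operatorname{Im}a_j$ and $\eta_k=2B\operatorname{Im}b_k$.

An *$N$-line soliton* is $q^0=\mathcal I(\phi c_0\chi^T)$, where $c_0$ is an invertible $N\times N$ matrix. A diagonal $c_0$ gives the usual $N$ crossing lines. The case $N=1$ is the regular 1-SS of [1], up to a reflection of the coordinates.

Define a row $U$ of length $2N$ on $\Omega$, and two $2N\times2N$ matrices, by

$$U(x)=(\phi,0),\quad U(y)=(0,\bar\chi),\quad G=\int_{\Omega_{xy}}U^*U>0,\quad \hat c=\begin{pmatrix}0&c\\-c^*&0\end{pmatrix}.$$

For the soliton, $\mathcal F=U\hat c_0U^*$, and (4) gives

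$$\Gamma=UWU^*,\qquad W=(\hat c_0^{-1}+G)^{-1}.\tag{7}$$

More generally, for a matrix $H$ with $\operatorname{Re}H=\frac12(H+H^*)\ge0$, put

$$q_H=U(x)H(1+GH)^{-1}U(y)^*.\tag{8}$$

These are Grammian expressions of the type studied in [4, 8], and $q^0=q_{\hat c_0}$. For $N=1$,

$$H=\begin{pmatrix}p_1&\gamma\\-\bar\gamma&p_2\end{pmatrix}\quad\text{gives}\quad q_H=\frac{\gamma\phi\chi}{(1+p_1G_1)(1+p_2G_2)+|\gamma|^2G_1G_2},\tag{9}$$

where $G_1=|\phi|^2/(2\operatorname{Re}a)$ and $G_2=|\chi|^2/(2\operatorname{Re}b)$.

Let $\gamma\neq0$. If $p_1=p_2=0$, then (9) is a line soliton. If $p_1,p_2>0$, it is a *dromion*. A dromion decays exponentially away from its centre and has mass $\log\big(1+|\gamma|^2/(p_1p_2)\big)$.

## 3 General solution of the bilinear equations

**Theorem 1.** *The map $\mathcal I$ is a bijection of $\mathcal S_-$, with a continuously differentiable inverse $\mathcal T$. A $C^1$ curve $q=\mathcal IF$ solves (1) if and only if*

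$$iF_t+AF_{xx}+BF_{yy}=0.\tag{10}$$

### 3.1 The direct transform

Fix $y_0$. For $y\le y_0$ put $\psi_1=\Gamma^{xy}(x,y_0)$ and $\psi_2=\Gamma^{xy}(y,y_0)$. By (5),

$$\psi_1(x,y)=q(x,y_0)+\int_y^{y_0}(q\psi_2)(x,y')\,dy',\qquad \psi_2(x,y)=\int_{-\infty}^x(\bar q\psi_1)(x',y)\,dx'.\tag{11}$$

Moreover $\psi_1\to F(x,y_0)$ as $y\to-\infty$. Iteration therefore gives $F=\mathcal Tq$, where

$$\mathcal Tq(x,y)=q(x,y)+\sum_{n\ge1}\int q(x,y_1)\bar q(x_1,y_1)q(x_1,y_2)\cdots\bar q(x_n,y_n)q(x_n,y).\tag{12}$$

The $n$th integral is over $x_n<\dots<x_1<x$ and $y_1<\dots<y_n<y$.

Let $\varrho(s)=\langle s\rangle^{-p}$ with $p\ge1$, so that $\int\varrho^2\le\pi$. Each integration variable occurs in two factors, and each term commutes with translations. Hence the seminorm $\|\cdot\|_{p,X}$ of the $n$th term is at most

$$(2n+1)^p\,\pi^{2n}\,\|q\|_{p,X}^{2n+1}/(n!)^2.$$

So (12) is an everywhere convergent power series on $\mathcal S_-$, and $\mathcal T\mathcal I=\mathrm{id}$.

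To prove bijectivity, it remains to show that $\mathcal T$ is injective. Suppose $\mathcal Tq=\mathcal T\tilde q$. Let $E(x,y)$ be the supremum of $|q-\tilde q|/(\varrho\otimes\varrho)$ on $Q_{xy}$. For $n\ge1$, every factor in (12) contains an integration variable. Subtracting the two series, we get for $x,y\le X$

$$E(x,y)\le C\int_{-\infty}^x\varrho(x')^2E(x',y)\,dx'+C\int_{-\infty}^y\varrho(y')^2E(x,y')\,dy'.$$

Multiply by $\exp\big(-4C\int_{-\infty}^x\varrho^2-4C\int_{-\infty}^y\varrho^2\big)$ and take the supremum. The weighted supremum is finite and at most half of itself. Hence $E=0$.

We shall also need the differential of $\mathcal T$. Vary one factor in (12). By (11), the factors to its right sum to $\psi_2$ or $\psi_1$. The factors to its left are summed in the same way, with $x$ and $y$ exchanged. This gives

$$\begin{aligned}d\mathcal T_q[r](x,y)={}&r(x,y)+\int_{-\infty}^y r(x,y')\Gamma^{xy'}(y',y)\,dy'+\int_{-\infty}^x\Gamma^{x'y}(x,x')r(x',y)\,dx'\\&+\iint_{Q_{xy}}\big[\Gamma'(x,x')\,r\,\Gamma'(y',y)+\Gamma'(x,y')\,\bar r\,\Gamma'(x',y)\big]\,dx'dy'.\end{aligned}\tag{13}$$

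In the last integral $\Gamma'=\Gamma^{x'y'}$ and $r=r(x',y')$.

### 3.2 The time evolution

Consider the variation $\delta F=iF_{xx}$. Let $\partial$ be differentiation on the first copy of $\mathbb R$ and zero on the second. Then $\delta\mathcal F=i(\partial_\alpha^2-\partial_\beta^2)\mathcal F$, and (4) gives $\delta\Gamma=(1-\Gamma)\delta\mathcal F(1-\Gamma)$.

Put $u(s)=\Gamma(x,s)$ and $w(s)=\Gamma(s,y)$. Using (4) again,

$$-i\,\delta q=w''(x)-\int_{-\infty}^x(uw''-u''w)\,ds=w''-hw'+u'q,$$

with the final derivatives taken at $s=x$. On the other hand, (5) gives

$$q_x=w'-hq,\qquad h_x=u'+\bar u'-h^2,\qquad q_{xx}=w''-\bar u'q-h_xq-hq_x.$$

It follows that $q_{xx}+2h_xq=w''-hw'+u'q$. Therefore

$$d\mathcal I_F[iF_{xx}]=i(q_{xx}+2m_{xx}q).$$

The same identity holds in $y$. Consequently

$$q_t-i(Aq_{xx}+Bq_{yy}+vq)=d\mathcal I_F\big[F_t-i(AF_{xx}+BF_{yy})\big].$$

Since $d\mathcal I_F$ has the left inverse $d\mathcal T_q$, Theorem 1 follows. ∎

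## 4 The Cauchy problem near a line soliton

### 4.1 The transform of a perturbed soliton

**Lemma 2.** *Let $r$ be smooth and supported in $(-R,R)^2$. At $t=0$,*

$$F=\mathcal T(q^0+r)=\phi c\chi^T+\phi g^T+f\chi^T+F_1.\tag{14}$$

*Here $c$ is a constant matrix, $f(x)$ and $g(y)$ are rows of Schwartz functions, and $F_1$ is a Schwartz function. Moreover $f=0$ for $x>R$ and $f=\phi(c_0-c)$ for $x<-R$, and similarly for $g$. The data $c,f,g,F_1$ depend continuously on $r$, and real-analytically along every real affine line.*

*Proof.* By (12), $F=\phi c_0\chi^T$ if $x<-R$ or $y<-R$.

Let $x>R$. Split each integral in (12) according to the number of variables $x_l$ that exceed $R$. By (11),

$$F(x,y)=F_R(x,y)+\int_{-\infty}^yF_R(x,y')\Gamma^{Ry'}(y',y)\,dy',\tag{15}$$

where $F_R$ is the series (12) with all $x_l>R$. The function $F_R$ does not depend on $r$.

For $r=0$, (15) is a Volterra equation for $F_R$ whose kernel is independent of $x$. Solving it by iteration shows that $F_R$ is a combination of the $\phi_j(x)$ with coefficients depending on $y$. By (15), the same is then true of $F$ for every $r$.

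Thus $F=\phi(x)\tilde g(y)^T$ for $x>R$. Symmetrically, $F=\tilde f(x)\chi(y)^T$ for $y>R$. Hence $F=\phi c\chi^T$ when $x,y>R$, for a constant matrix $c$.

Put $f=\tilde f-\phi c$ and $g^T=\tilde g^T-c\chi^T$, and define $F_1$ by (14). Then $F_1\in\mathcal S_-$, and $F_1$ vanishes if $x>R$ or $y>R$. All four data are continuous linear functions of $F$, so the last assertion follows from (12). ∎

### 4.2 Existence and uniqueness

We now prove part (i) of the Main Theorem. In (14) keep $c$ fixed, let $\phi,\chi$ depend on $t$ as in section 2.2, and put

$$f(t)=e^{iAt\partial_x^2}f,\qquad g(t)=e^{iBt\partial_y^2}g,\qquad F_1(t)=e^{it(A\partial_x^2+B\partial_y^2)}F_1.\tag{16}$$

Then $F(t)$ solves (10), so $q=\mathcal IF(t)$ is a smooth global solution of (1).

The kernels $F$ and $F_1$ differ by a kernel of rank at most $2N$. The min–max principle for singular values and (6) give

$$m\le2N\log\big(1+\|F\|^2_{L^2(Q_{xy})}\big)+\|F_1\|_{L^2}^2\le C(1+|x|+|y|).$$

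So $q$ is admissible.

Now take two admissible solutions with the same initial value, and let $\tilde F$ be the difference of their transforms. It solves (10) and vanishes at $t=0$. By (6), its $L^2$ norm on $[-n,n]^2$ is at most $Ce^{Cn}$.

Let $Z$ be the Schwartz solution of (10) that equals a given Gaussian at time $t_0$. On bounded time intervals, $Z$ and its derivatives have Gaussian decay. Inserting a cutoff at distance $n$ and letting $n\to\infty$, we find that $\iint\tilde F\bar Z$ is constant in time. Thus $\tilde F(t_0)$ is orthogonal to Gaussians of every centre and width, and so it vanishes. This proves (i). ∎

## 5 Instability of the line solitons

**Theorem 3.** *Suppose that $Af\not\equiv0$ or $Bg\not\equiv0$ in (14). Then $q(t)-\tilde q\notin L^2(\mathbb R^2)$ for every $t\ne0$ and every multi-line soliton $\tilde q$, with any number of lines and any parameters.*

*Proof.* By symmetry we may assume $Af\not\equiv0$. Suppose that $q(t)-\tilde q\in L^2$.

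Consider the ray $y=-\kappa x$, $x\to-\infty$. Take $\kappa>0$ so small that all the products $\phi_j\chi_k$ belonging to $q^0$ or to $\tilde q$ tend to zero along it. By (6), the mass of $\tilde q$ in $Q_{xy}$ is bounded along the ray. Hence so is the mass of $q(t)$, and by (6) so is $\|F(t)\|_{L^2(Q_{xy})}$.

The terms $\phi c\chi^T$, $\phi g^T$ and $F_1$ are bounded in this norm along the ray. So $f\chi^T$ is bounded too. The smallest eigenvalue of the Gram matrix of $\chi$ on $(-\infty,y]$ grows exponentially in $y$. Therefore $\|f(t)\|_{L^2(-\infty,x)}$ decays exponentially as $x\to-\infty$. By Lemma 2 the same is true of $f(0)$.

The Fourier transforms $\hat f(k,t)=\int e^{-ikx}f(x,t)\,dx$ and $\hat f(k,0)$ thus extend to bounded analytic functions in a strip $-2\epsilon<\operatorname{Im}k<0$. In this strip

$$\hat f(k,0)=e^{iAk^2t}\hat f(k,t).$$

Since $At\ne0$, the function $\hat f(k,0)$ decays exponentially along one half of the line $\operatorname{Im}k=-\epsilon$.

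By Lemma 2, $\prod_j(\partial_x-a_j)f(0)$ has compact support. So every component of $\prod_j(ik-a_j)\hat f(k,0)$ is entire, of exponential type, and bounded on that line. A nonzero function $\Phi$ with these properties satisfies [17, Ch. III]

$$\int_{\mathbb R}\frac{\log|\Phi(s-i\epsilon)|}{1+s^2}\,ds>-\infty.$$

Exponential decay on a half-line violates this. Hence $f=0$, a contradiction. ∎

A solution for which $q-q^0$ stays bounded in $L^2$ is admissible. So under the hypothesis of Theorem 3, no such solution exists on any time interval.

## 6 Long-time behaviour

In this section $AB\ne0$ and $t\to+\infty$. Define a row $V$ on $\Omega$ by $V(x)=(0,f)$ and $V(y)=(-\bar g,0)$. Then (14) becomes

$$\mathcal F=U\hat cU^*+VU^*-UV^*+\mathcal F_1.\tag{17}$$

Let $\Pi=\Pi_{\xi\eta}$ be the projection in $L^2(\Omega)$ that keeps the Fourier modes with $2Ak\le\xi$ on the first copy and $-2Bk\le\eta$ on the second. With $V$ and $\mathcal F_1$ taken at $t=0$, put

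$$H(\xi,\eta)=\hat c+V^*\Pi(1+\Pi\mathcal F_1\Pi)^{-1}\Pi V.\tag{18}$$

This matrix is smooth in $\xi,\eta$, by the translation argument of section 2.1 applied in Fourier space.

For $\sigma=\operatorname{diag}(1,-1)$ we have $\sigma V\sigma=-V$ and $\sigma\mathcal F_1\sigma=\mathcal F_1^*$. Hence

$$H=\begin{pmatrix}P_1&\gamma\\-\gamma^*&P_2\end{pmatrix},\qquad P_i=P_i^*,\qquad \operatorname{Re}\langle H\zeta,\zeta\rangle=\|(1+\Pi\mathcal F_1\Pi)^{-1}\Pi V\zeta\|^2.\tag{19}$$

Write $|\zeta|_V=\|V\zeta\|_{L^2(\Omega)}$. At $t=0$ the rows $f,g$ decay exponentially. So the Fourier transform of a nonzero combination of their components is analytic and cannot vanish on a half-line. By finite dimensionality, for $|\xi|,|\eta|\le\Lambda$,

$$\|\Pi V\zeta\|\ge C^{-1}|\zeta|_V,\qquad \operatorname{Re}\langle H\zeta,\zeta\rangle\ge C^{-1}|\zeta|_V^2.\tag{20}$$

### 6.1 Arbitrary perturbations

**Theorem 4.** *For every $r\in C_0^\infty$ and $\Lambda>0$, uniformly in $|x|,|y|\le\Lambda t$,*

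$$q=q_{H(x/t,\,y/t)}+O(t^{-1/2}).$$

*Proof.* Write $H=H(x/t,y/t)$. Unless stated otherwise, functions are taken at time $t$, and operators and norms act on $\Omega_{xy}$. Let $\mathcal U$ and $\mathcal V$ be the spans of the entries of $U$ and $V$, and put $R_1=(1+\mathcal F_1)^{-1}$.

*Linear estimates.* The evolution (16) is $V(t)=SV(0)$ and $\mathcal F_1(t)=S\mathcal F_1(0)S^{-1}$, where $S=\operatorname{diag}(e^{iAt\partial^2},e^{-iBt\partial^2})$ acts on $L^2(\Omega)$. The explicit Schrödinger kernel gives

$$S^{-1}1_{\Omega_{xy}}S=M^{-1}\Pi_{x/t,\,y/t}M,$$

where $M$ multiplies by $e^{ix'^2/4At}$ on the first copy and by $e^{-iy'^2/4Bt}$ on the second. On the Schwartz data, $M-1$ is $O(1/t)$ in $L^2$. Thus, for large $t$, (20) gives

$$\|V\zeta\|_2\ge C^{-1}|\zeta|_V,\qquad |\langle(\hat c+V^*R_1V-H)\zeta,\zeta'\rangle|\le Ct^{-1}|\zeta|_V|\zeta'|_V.\tag{21}$$

The exponentials span finite-dimensional spaces that are invariant under translation. This, (21) and the dispersive estimate give

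$$\|u\|_1+\|u\|_\infty\le C\|u\|_2\quad(u\in\mathcal U),\qquad \|w\|_\infty\le Ct^{-1/2}\|w\|_2\quad(w\in\mathcal V),\tag{22a}$$

$$\sup_{\alpha,\beta}|\mathcal F_1(\alpha,\beta)|\le Ct^{-1},\qquad \sup_\beta\|\mathcal F_1(\cdot,\beta)\|_2\le Ct^{-1/2}.\tag{22b}$$

By (22a), $\mathcal U$ and $\mathcal V$ are almost orthogonal. In particular $\|u\|_2+\|w\|_2\le2\|u+w\|_2$ for large $t$.

*A bound on the resolvent kernel.* Let $\|z\|_2\le1$ and $z'=(1+\mathcal F)^{-1}z$. Both $z'$ and $\Gamma z=\mathcal Fz'$ have norm at most 1. By (17), $\Gamma z=u+w+\mathcal F_1z'$ with $u\in\mathcal U$ and $w\in\mathcal V$. Almost orthogonality bounds $\|u\|_2$ and $\|w\|_2$, and then (22) bounds $(\Gamma z)(x)$. Therefore

$$\|\Gamma(x,\cdot)\|_2\le C.\tag{23}$$

*An approximate solution.* Put $\zeta=(1+GH)^{-1}U(y)^*$ and $\theta=H\zeta$, so that $q_H=(U\theta)(x)$. Pairing the identity $\zeta+G\theta=U(y)^*$ with $\theta$ gives

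$$\operatorname{Re}\langle H\zeta,\zeta\rangle+\|U\theta\|_2^2=\operatorname{Re}\,(U\theta)(y)\le C\|U\theta\|_2.$$

By (20), $\|U\theta\|_2+|\zeta|_V\le C$.

Let $\delta_y$ be the unit mass at $y$, and set

$$z=U\theta+R_1V\zeta+e,\qquad \mu=\delta_y-z.$$

We choose $e$ so that $U^*\mu=\zeta$ and $V^*\mu=\hat c\zeta-\theta$ hold exactly. These conditions read

$$U^*e=-U^*R_1V\zeta,\qquad V^*e=V(y)^*-V^*U\theta+(H-\hat c-V^*R_1V)\zeta.$$

By (22), $R_1V\zeta=V\zeta-\mathcal F_1R_1V\zeta$ is $O(t^{-1/2})$ in $L^\infty$. By (21) and (22), the two right sides therefore define functionals of norm $O(t^{-1/2})$ on $\mathcal U$ and on $\mathcal V$. Almost orthogonality and the Riesz theorem give a solution with $\|e\|_2=O(t^{-1/2})$.

With this choice, (17) yields

$$\mathcal F\mu=U\theta+V\zeta+\mathcal F_1\mu=U\theta+R_1V\zeta+\mathcal F_1(\delta_y-U\theta-e).$$

By (22), the last term is $O(t^{-1/2})$ in both $L^2$ and $L^\infty$. Thus

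$$\|z-\mathcal F\mu\|_2=O(t^{-1/2}),\qquad (\mathcal F\mu)(x)=q_H+O(t^{-1/2}).$$

Finally, (4) gives $\Gamma\delta_y=\mathcal F\mu+\Gamma(z-\mathcal F\mu)$. Evaluating at $x$ and using (23) proves the theorem. ∎

### 6.2 Resolution into dromions

Assume that the $\xi_j$ are distinct and the $\eta_k$ are distinct. For each pair $(j,k)$ define the index sets

$$I=\{j,\,N+k\},\qquad L=\{l:\xi_l<\xi_j\}\cup\{N+l:\eta_l<\eta_k\}.$$

With $H=H(\xi_j,\eta_k)$, put

$$H^{jk}=H_{II}-H_{IL}H_{LL}^{-1}H_{LI},\qquad \beta_j=\prod_{\xi_l<\xi_j}\frac{a_j-a_l}{a_j+\bar a_l},\qquad \beta'_k=\prod_{\eta_l<\eta_k}\frac{b_k-b_l}{b_k+\bar b_l}.\tag{24}$$

Let $q_{jk}$ be the function (9) with $H,\phi,\chi$ replaced by $H^{jk},\beta_j\phi_j,\beta'_k\chi_k$.

**Theorem 5.** *Suppose that the components of $f$ are linearly independent, and so are those of $g$. Then each $H^{jk}$ is defined, has the form (9) with $p_1,p_2>0$, and (3) holds.*

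*Proof.* By (20), $H$ and $K=H^{-1}$ have uniformly positive real parts for $|\xi|,|\eta|\le\Lambda$. Schur complements inherit this positivity and the symmetry in (19). This gives the first two assertions. Also

$$q_H=U(x)(K+G)^{-1}U(y)^*.$$

Put $u_l=\phi_l(x)$ and $u_{N+l}=\bar\chi_l(y)$. Then $G_{ln}=\bar u_l\,\mathcal C_{ln}u_n$, where $\mathcal C>0$ is constant and block diagonal, with two Cauchy blocks. Let $d_l=\max(1,|u_l|)$ and $z_l=u_l/d_l$. We obtain

$$q_H=\sum_{l\le N<n}z_l(\mathcal M^{-1})_{ln}\bar z_n,\qquad \mathcal M_{ln}=d_l^{-1}K_{ln}d_n^{-1}+\bar z_l\,\mathcal C_{ln}z_n.\tag{25}$$

Since $\max(d_l^{-1},|z_l|)=1$, we have $\operatorname{Re}\mathcal M\ge C^{-1}$.

Call an index $l\le N$ *large* if $x-\xi_lt>\sqrt t$, *small* if $x-\xi_lt<-\sqrt t$, and *critical* otherwise. Classify $N+l$ in the same way, using $y-\eta_lt$. For large $t$, each block contains at most one critical index.

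Replace $d_l^{-1}$ by zero for the large indices, and $z_l$ by zero for the small ones. The lower bound on $\operatorname{Re}\mathcal M$ persists, so (25) changes by $O(e^{-\sqrt t/C})$. If one block has no critical index, its large indices now decouple from all the others, and the modified sum is zero.

Otherwise let $j$ and $N+k$ be the critical indices. The set of large indices is then $L$. Replacing $K(x/t,y/t)$ by $K(\xi_j,\eta_k)$ costs $O(t^{-1/2})$. Large and small indices are no longer coupled to each other, so we eliminate them separately.

- Eliminating the large indices amounts to Gram–Schmidt orthogonalization of exponentials. In $L^2(-\infty,0)$, consider the component of $e^{a_js}$ orthogonal to all $e^{a_ls}$ with $\xi_l<\xi_j$. By Cauchy's determinant formula, it has value $\beta_j$ at $0$ and squared norm $|\beta_j|^2/(2\operatorname{Re}a_j)$. So $\phi_j$ is replaced by $\beta_j\phi_j$, and likewise $\chi_k$ by $\beta'_k\chi_k$.
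- Eliminating the set $J$ of small indices replaces $K_{II}$ by $K_{II}-K_{IJ}K_{JJ}^{-1}K_{JI}$. By block inversion, this matrix is $(H^{jk})^{-1}$.

What remains is $q_{jk}$. Outside the region where $j$ and $N+k$ are both critical, $q_{jk}=O(e^{-\sqrt t/C})$. Together with Theorem 4, this proves (3). ∎

### 6.3 The simplest soliton

For $N=1$, Theorem 4 says that every compactly supported perturbation of the 1-SS approaches (9), with slowly varying $p_1,p_2,\gamma$. By (19) and (20), $p_1>0$ exactly when $g\not\equiv0$, and $p_2>0$ exactly when $f\not\equiv0$. Each of the two radiation terms in (14) thus removes one end of the line.

## 7 Genericity

We must show that the hypotheses of Theorems 3 and 5 hold generically, and that none of the $q_{jk}$ vanishes. In this section $t=0$, perturbations are supported in the fixed rectangle, and a dot denotes the differential at $r=0$.

### 7.1 The linearized data

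Let $W_{11},W_{12},W_{22}$ be the $N\times N$ blocks of the matrix $W(x,y)$ in (7). Put

$$\omega=\bar\chi W_{22},\qquad \mathcal J=W_{11}\phi^*\,r\,\bar\chi W_{22}+W_{12}\chi^T\,\bar r\,\phi W_{12}.$$

Inserting (7) into (13), we find

$$\dot c=\iint\mathcal J,\qquad \dot f(x)=\int r\omega\,dy-\phi(x)\iint_{x'>x}\mathcal J,\tag{26a}$$

$$\dot g(y)^T=\int W_{11}\phi^*r\,dx-\Big(\iint_{y'>y}\mathcal J\Big)\chi(y)^T.\tag{26b}$$

**Lemma 6.** *(a) The map $r\mapsto\dot c$ is onto the complex $N\times N$ matrices.*

*(b) Let $u(x)$ be a smooth row supported inside the horizontal side of the rectangle. There are perturbations $r_n$ such that, as $|n|\to\infty$, we have $\dot c\to0$, $\|\dot g\|_2\to0$ and $\|\dot f-e^{inx}u\|_2\to0$. The same holds with the roles of $x,f$ and $y,g$ exchanged.*

*Proof.* (a) Suppose that $\operatorname{Re}\operatorname{tr}(Z^*\dot c)=0$ for all $r$. By (26a), the function

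$$Y=\phi\,(W_{11}ZW_{22}+W_{12}Z^*W_{12})\,\chi^T$$

vanishes on the rectangle. It is real-analytic, so it vanishes everywhere.

Vary $c_0$ in such a way that $\hat c_0^{-1}$ has the variation $\begin{pmatrix}0&iZ\\ iZ^*&0\end{pmatrix}$. By (7), the resulting variation of $q^0$ is $-iY=0$. Since $d\mathcal I$ is injective, the variation of $c_0$ is zero. Hence $Z=0$.

(b) Differentiating (7) gives $\partial_yW_{22}=-\omega^*\omega$. The matrix $W_{22}$ is invertible, since

$$W_{22}^{-1}=G_2+(c_0^*G_1c_0)^{-1},\qquad G=\operatorname{diag}(G_1,G_2).$$

Fix $x$, and suppose that $\omega z=0$ on a $y$-interval for a constant column $z$. Then $W_{22}z$ is constant on that interval and is annihilated by $\bar\chi(y)$. So $z=0$.

Choose a nonzero smooth $\vartheta(y)\ge0$ supported inside the vertical side of the rectangle. By the preceding argument, $\mathcal G(x)=\int\vartheta\,\omega^*\omega\,dy$ is invertible. Put

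$$r_n=e^{inx}u\,\mathcal G^{-1}\omega^*\vartheta.$$

Then $\int r_n\omega\,dy=e^{inx}u$. Every other term in (26) contains an $x$-integral of $e^{\pm inx}$ against a fixed smooth function of compact support. Integration by parts makes these integrals $O(1/n)$. The corresponding terms of $\dot f,\dot g$ vanish near $+\infty$ and decay exponentially at $-\infty$, so they tend to zero in $L^2$. ∎

By Lemma 6(b), $f$ and $g$ do not vanish identically as functions of $r$. They are continuous in $r$ and analytic along lines. So the set where both are nonzero is open and dense. With Theorem 3, this proves part (ii) of the Main Theorem.

### 7.2 All the dromions are present

Fix $(j,k)$ and take $H=H(\xi_j,\eta_k)$. Let $\Delta$ be the product of $\det P_1$, $\det P_2$ and the minor of $H$ with rows $L\cup\{j\}$ and columns $L\cup\{N+k\}$.

Suppose $\Delta\ne0$. By (19), the hypothesis of Theorem 5 holds. The upper right entry of $H^{jk}$ equals, up to sign, this minor divided by $\det H_{LL}$. So $q_{jk}\ne0$.

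The function $r\mapsto\Delta$ is continuous and is analytic along lines. To prove that $\{\Delta\neq0\}$ is open and dense, it is therefore enough to find one $r$ with $\Delta\ne0$.

Matrices with the block symmetry (19) are a real form of the space of all complex $2N\times2N$ matrices. Hence $\Delta$ is a nonzero polynomial in the real coordinates of $(\gamma-c_0,P_1,P_2)$. Give these three groups of variables the weights $1,2,2$. Let $\Delta_0\ne0$ be the part of $\Delta$ of lowest weight $d$.

For the perturbation $\varepsilon r$, (18) gives

$$\gamma=c_0+\varepsilon\dot c+O(\varepsilon^2),\qquad P_i=\varepsilon^2T_i+O(\varepsilon^3),\qquad \operatorname{diag}(T_1,T_2)=\dot V^*\Pi\dot V.$$

Therefore

$$\Delta=\varepsilon^d\Delta_0(\dot c,T_1,T_2)+O(\varepsilon^{d+1}).\tag{27}$$

Add to a fixed $r$ the perturbation $r_n$ of Lemma 6(b), and let $An\to-\infty$. Then $e^{inx}u$ tends weakly to zero, and $(1-\Pi)e^{inx}u\to0$ in $L^2$. In the limit, $\dot c$ and $T_1$ are unchanged, while $T_2$ increases by $\int u^*u$. This increment can be any positive definite matrix. In the same way we can increase $T_1$ alone by any positive definite matrix.

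By Lemma 6(a), the map $r\mapsto\dot c$ has a real-linear right inverse $Z\mapsto r_Z$. The closure of the set of attainable triples $(\dot c,T_1,T_2)$ thus contains the nonempty open set

$$\{(Z,T_1,T_2):\ T_1>T_1[r_Z],\ T_2>T_2[r_Z]\}.$$

The nonzero polynomial $\Delta_0$ cannot vanish on this set. By (27), $\Delta\ne0$ for some $r$ and small $\varepsilon\neq0$.

Intersecting the $N^2$ open dense sets and applying Theorem 5 proves part (iii). The Main Theorem is proved. ∎

## 8 Conclusion

Every solution of (1) in $\mathcal S_-$ has the tau function (6). This solves the Cauchy problem for smooth compactly supported perturbations of the 1-SS of [1] and of its $N$-line generalizations. Generically the solution leaves every $L^2$ neighbourhood of the line solitons at once. For $AB\ne0$ and distinct velocities it resolves into $N^2$ dromions, whose parameters are given by (18) and (24).

This is consistent with the dispersion of decaying solutions under zero boundary values, because our data have infinite mass. In [8] the parameters $p_1,p_2$ of a dromion are tied to the imposed boundary values. Here they are produced by the radiation that has moved into the region behind the dromion.

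The estimate (3) is proved in every cone $|x|,|y|\le\Lambda t$, and we make no claim outside these cones. We have not treated the long-time limit for $AB=0$, other boundary conditions for the mean flow, or the solitons of the M-IX spin equation.
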